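# When Is Threshold Scheduling Optimal for Remote Estimation over an Additive Noise Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sensor observes a memoryless source and decides at each step whether to send its observation to an estimator over an additive noise channel. For even log-concave sources and piecewise affine codes, Gao, Akyol and Başar proved that a symmetric threshold is the best scheduling policy among those satisfying an ordering assumption. They asked whether this assumption can be removed. We show that in general it cannot, and we find the sharp condition under which it can. Let $c$ be the transmission cost and $\gamma$ the signal-to-noise ratio. If $c(1+\gamma)\ge(\mathbb E|X|)^2/8$, the threshold policy is the unique global optimum for every even log-concave source. The constant $1/8$ is best possible. For a class that includes the Gaussian, Laplace, logistic and uniform sources, no condition on $c$ or $\gamma$ is needed. Whenever the threshold policy fails, the optimal sensor is silent on a single off-center interval.

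## 1 Introduction

### 1.1 Background

A battery-powered sensor in a monitoring or control network cannot afford to report every measurement. The usual remedy is to stay silent when the measurement is close to what the estimator expects, so that silence itself conveys information. Over a noisy channel there is a competing use for silence: it can mark a range of values that the channel conveys badly. This paper studies when the first use is the better one.

### 1.2 Literature Review

For a noiseless channel, Imer and Başar [2] optimized thresholds under a limit on the number of transmissions. Lipsa and Martins [3] and Nayyar *et al.* [4] proved by majorization that symmetric thresholds are globally optimal under symmetry and unimodality assumptions. Molin and Hirche [5] showed that symmetric designs can be suboptimal for bimodal densities.

Gao, Akyol and Başar introduced channel noise, at first with the sensor restricted to symmetric thresholds [6]. The closest work to ours is their paper [1]. Its Theorem 2 shows that, with piecewise affine codes and a side channel for the sign, a symmetric threshold is optimal among the policies satisfying

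$$\mathbb E[X\mid \text{transmit},\,X<0]<\mathbb E[X\mid\text{silent}]<\mathbb E[X\mid \text{transmit},\,X>0].\tag{1}$$

This is Assumption 2 of [1], and its removal is the first open problem listed there. In later work with two channels [7], the same authors showed that symmetry can fail without the side channel. With the side channel, they assumed symmetry of the policy. To our knowledge, the question about (1) has remained open.

We use several known ideas. The cube root of the density is the familiar scale of high-resolution quantization [9]. Densities that are first constant and then exponential are standard extremizers among monotone log-concave densities; see, for example, [8]. Proposition 2 is modeled on the classical relation between the curvature of a planar three-web and its closure figures [10].

### 1.3 Contributions

We optimize over all scheduling policies, without (1), and obtain three results.

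1. An optimal policy is either the symmetric threshold policy or is silent on one interval lying to one side of the origin (Theorem 1).
2. The threshold policy is uniquely optimal whenever $c(1+\gamma)\ge(\mathbb E|X|)^2/8$. With any smaller constant this is false, even for smooth sources with full support (Theorem 2). This answers the question of [1].
3. Under a cubic inequality satisfied by the standard sources, the threshold policy is uniquely optimal for all $c$ and $\gamma$ (Theorem 3).

As in [1], the codes are piecewise affine throughout.

### 1.4 Organization

Section 2 states the problem. Sections 3 and 4 treat the soft and hard constraints. Section 5 gives a numerical example, and Section 6 concludes.

## 2 Problem Formulation

### 2.1 System Model

The model is that of [1]. The source $X_1,\dots,X_T$ is i.i.d. with density $p_X$. At time $t$ the sensor chooses $U_t\in\{0,1\}$. If $U_t=1$, an encoder produces $Y_t$ subject to $\mathbb E[Y_t^2\mid U_t=1]\le P_T$. The decoder then receives $\tilde Y_t=Y_t+V_t$ and, through a noiseless side channel, $S_t=\operatorname{sgn}X_t$. If $U_t=0$, the decoder learns only that the sensor was silent. It outputs an estimate $\hat X_t$.

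### 2.2 Communication Constraint

Under the *soft constraint*, each transmission costs $c\ge0$. Under the *hard constraint*, at most $N$ transmissions are allowed, where $0<N<T$.

### 2.3 Decision Strategies

All decision makers have perfect recall. By [1, Theorems 1 and 3], the past can be ignored under the soft constraint. Under the hard constraint it matters only through the number $E_t$ of remaining transmissions.

### 2.4 Optimization Problem

The objective is $\mathbb E\sum_t[cU_t+(X_t-\hat X_t)^2]$ under the soft constraint, and $\mathbb E\sum_t(X_t-\hat X_t)^2$ under the hard constraint.

## 3 Optimization Problem with Soft Constraint

The problem splits into identical one-stage problems, so we drop the time index and write $U=f(X)$. Policies that agree almost surely are identified.

**Assumption 1.** *The density $p_X$ is even and log-concave. The interior of its support is $(-R,R)$, with $0<R\le\infty$.*

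**Assumption 2.** *The noise is i.i.d. and independent of the source, with mean zero and variance $\sigma_V^2$. We put $\gamma=P_T/\sigma_V^2\in(0,\infty)$.*

**Assumption 3.** *Let $b_S$ and $\sigma_S^2$ be the mean and variance of $X$ given $U=1$ and $S$. On transmission,*

$$Y=S\frac{\sqrt{P_T}}{\sigma_S}(X-b_S),\qquad \hat X=b_S+S\frac{\sigma_S}{\sqrt{P_T}}\frac{\gamma}{1+\gamma}\tilde Y .$$

*On silence, $\hat X=a:=\mathbb E[X\mid U=0]$.*

These assumptions are in force from now on. Write

$$\theta=\frac1{1+\gamma},\qquad \kappa=\frac c\theta,\qquad \mu=\mathbb E|X|,\qquad \phi=2p_X\ \text{ on }[0,R).$$

The function $\phi$ is nonincreasing and log-concave. Let $\mathcal T_0,\mathcal T_+,\mathcal T_-$ be the silent region and the positive and negative transmission regions. Put $D_i=\operatorname{Var}(X\mid\mathcal T_i)\,\mathbb P(\mathcal T_i)$. By [1, eq. (9)], the cost is

$$J(f)=(1-\theta)D_0+\theta(D_0+D_++D_-)+c\,\mathbb P(U=1).\tag{2}$$

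Let $f_\beta$ be silent exactly on $(-\beta,\beta)$. Put $G(z)=\mathbb E[X\mid X>z]-z$ for $0\le z<R$, and $G(z)=0$ for $z\ge R$. Then $G$ is nonincreasing, $G(0)=\mu$, and

$$J(f_0)-J(f_\beta)=\int_0^\beta\big(c+\theta G(z)^2-z^2\big)\phi(z)\,dz.\tag{3}$$

As in [1], the best threshold is therefore the unique positive root $\beta^*$ of $\beta^2=c+\theta G(\beta)^2$.

**Theorem 1.** *An optimal policy exists. Every optimal policy either equals $f_{\beta^*}$ or, up to reflection, is silent exactly on a bounded interval $(l,u)$ with $0<l<u\le R$. In the second case $a-b_+>\mu$, so (1) fails.*

We first fix some notation. For $A\subset[0,R)$ put

$$n(A)=\int_A\phi,\qquad m(A)=\frac1{n(A)}\int_Az\phi,\qquad D(A)=\int_A(z-m(A))^2\phi,\qquad \Phi=D+\kappa n.$$

For an interval $(\alpha,\omega)$ we write $n(\alpha,\omega)$ and so on, and we set $y_-=m-\alpha$ and $y_+=\omega-m$. Differentiation gives

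$$\partial_\alpha m=\frac{\phi(\alpha)y_-}n,\quad \partial_\omega m=\frac{\phi(\omega)y_+}n,\quad \partial_\alpha D=-\phi(\alpha)y_-^2,\quad \partial_\omega D=\phi(\omega)y_+^2.\tag{4}$$

For disjoint sets, and likewise on the whole line,

$$D(A\cup B)=D(A)+D(B)+\frac{n(A)n(B)}{n(A)+n(B)}\big(m(A)-m(B)\big)^2.\tag{5}$$

**Lemma 1.** *Let $0\le\alpha<\omega\le R$, with $\omega$ finite wherever $y_+$ or $\partial_\omega$ appears.*

1. *$y_-\le y_+$ and $\partial_\omega m\le\frac12\le\partial_\alpha m\le1$. In particular, $y_-$ is nonincreasing in $\alpha$, and $y_-\le\mu$.*
2. *$D\le ny_-^2$, $\;D\le\frac43\phi(\alpha)y_-^3$, and $3D\le ny_-y_+$.*
3. *$D\le2\int_m^\omega(z-m)^2\phi$.*
4. *Among silent regions of given probability, the centered interval minimizes $D_0$. Among intervals in $[0,R)$ of given mass, the one starting at $0$ minimizes $D$.*

*Proof.* Part 1. Monotonicity of $\phi$ gives $y_-\le y_+$, as well as

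$$ny_+=\int_\alpha^\omega n(\alpha,z)\,dz\le\frac{n^2}{2\phi(\omega)},\qquad ny_-=\int_\alpha^\omega n(z,\omega)\,dz\ge\frac{n^2}{2\phi(\alpha)}.$$

By log-concavity, $n(z,\omega)/\phi(z)$ is nonincreasing in $z$, so $ny_-\le n^2/\phi(\alpha)$. Now use (4).

Part 2. By (4), $D=\int_\alpha^\omega\phi(z)y_-(z,\omega)^2dz\le ny_-^2$.

For the second bound, the part of $D$ to the left of $m$ is at most $\phi(\alpha)y_-^3/3$. The part to the right equals

$$2\int_m^\omega n(z,\omega)y_-(z,\omega)\,dz\le2y_-\int_m^\omega(z-m)\phi=2y_-\int_\alpha^m(m-z)\phi\le\phi(\alpha)y_-^3 .$$

For the third bound, compare $\phi$ with the exponential function on $(\alpha,\omega)$ that has the same mass and mean. By log-concavity, $\phi$ is the larger on some interval $[z_1,z_2]$ and the smaller outside it. Integrating the difference against $(z-z_1)(z-z_2)$ shows that the exponential has the larger $D$.

It thus suffices to treat the density proportional to $e^{\xi z}$ on $[-1,1]$. Its mean is $\Lambda(\xi)=\coth\xi-1/\xi$, its variance is $\Lambda'$, and $y_-y_+=1-\Lambda^2=\Lambda'+2\Lambda/\xi$. Since $\Lambda(\xi)/\xi=\sum_{j\ge1}2/(\xi^2+j^2\pi^2)$ decreases in $|\xi|$, we have $\Lambda'\le\Lambda/\xi$, as required.

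Part 3. For $x>0$, the function $\phi(m-x)\mathbf 1_{\{x<y_-\}}-\phi(m+x)\mathbf 1_{\{x<y_+\}}$ is nonnegative before $y_-$ and nonpositive afterwards. Its integral against $x$ is zero, so its integral against $x^2$ is nonpositive.

Part 4. The first statement is [1, Lemma 5], which rests on [3]. The second is [7, Proposition 1], and also follows from (4) and $y_-\le y_+$. □

*Proof of Theorem 1.* Since a mean minimizes mean squared error, $\inf J$ equals the infimum over $a\in\mathbb R$ and $b_-\le0\le b_+$ of

$$L(a,b_+,b_-)=\mathbb E\min\big\{(X-a)^2,\ c+\theta(X-b_{\operatorname{sgn}X})^2\big\}.\tag{6}$$

By Fatou's lemma, $L$ is lower semicontinuous when the parameters may be infinite. Replacing an infinite parameter by a finite one cannot increase $L$. Hence the infimum is attained.

Let $f$ be optimal, and let $a,b_\pm$ be the means of its regions (arbitrary for a null region). By (3), $\mathbb P(\mathcal T_0)>0$. The policy must be silent exactly where the first term in (6) is the smaller.

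Reflect so that $a\ge0$. The first term minus the second is strictly convex on each half-line, and it increases with $|x|$ on the negative one. Therefore

$$\mathcal T_0=(-w,0)\cup(l,u),\qquad w\ge0,\quad 0\le l<u\le R,\quad u,w<\infty .$$

*Step 1: intervals meeting the origin.* Consider any policy that is silent on $(-w,s)$, with $0\le w<s$ and silent mean $a'$. Slide the interval to the left at constant probability. Per unit of probability moved, $D_0$ changes by $(w+a')^2-(s-a')^2$, and $D_++D_-$ changes by $G(s)^2-G(w)^2$.

Both changes are nonpositive, since $a'\le(s-w)/2$ and $G$ is nonincreasing. They cannot both vanish. Indeed, if $G$ is constant on $[w,s]$, then $\phi$ decays exponentially there, and so $a'<(s-w)/2$. The case $s<w$ is symmetric.

Thus centering strictly reduces $D_0+D_++D_-$ and does not increase $D_0$. By (2), if $l=0$ then $f=f_{\beta^*}$.

*Step 2: the gap between the means.* Let $l>0$ and $r=n(l,u)$. Define $s$ by $n(0,s)=r$, and put $d(s)=m(s,R)-m(0,s)$. By Lemma 1(1), $d$ is nondecreasing and $d\ge\mu$.

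Let $f'$ be silent on $(-w,s)$. Both $f$ and $f'$ split $(-w,R)$ into two parts, with the same probabilities. By (5), $D_0+D_+$ is smaller for the policy with the larger gap between the two means.

The gap of $f'$ is at least $d(s)$, and strictly larger if $w>0$. It also strictly exceeds $b_+-a$, because an upper tail has the largest mean among sets of its mass.

Suppose $a-b_+\le d(s)$. Then $f'$ has no larger $D_0+D_++D_-$ than $f$, and strictly smaller if $w>0$. If $w=0$, centering $f'$ gives a strict decrease by Step 1. In either case, Lemma 1(4) and (2) show that the centered interval of the same probability beats $f$. Hence

$$a-b_+>d(s)\ge\mu .$$

On the other hand, $a-b_+\le m(l,u)-b_+\le d(s')$, where $n(s',R)=r$. So $s'>s$, which means $r<1/2$.

*Step 3: $w=0$.* Suppose $l>0$ and $w>0$. Then $w<R$, since otherwise $a<0$. The two terms of (6) agree at $-w$ and at $l$:

$$(w+a)^2=c+\theta G(w)^2,\qquad (a-l)^2=c+\theta(l-b_+)^2.$$

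The point $a$ is silent, so $l<a$. Subtracting the two equations gives

$$0<a^2-(a-l)^2<\mu^2-(l-b_+)^2 .$$

Thus $2l(a-b_+)<\mu^2$, and so $l<\mu/2$. Since $a\le m(l,u)\le l+\mu$, we also have $b_+<l$. Consequently

$$r=\frac{\mu-b_+}{m(l,u)-b_+}\ge\frac{\mu-b_+}{(\mu-b_+)+l}>\frac12,$$

which contradicts Step 2. □

We call a policy of the second kind in Theorem 1 *off-center*. It satisfies $b_+<\mu$, and its cost is given by

$$2J(f)=D(l,u)+\theta\,\Phi(\mathcal T_+)+\theta\,\Phi(0,R).\tag{7}$$

Our main result says when such a policy can be optimal.

**Theorem 2.**

1. *If $c(1+\gamma)\ge\mu^2/8$, then $f_{\beta^*}$ is the unique optimal policy.*
2. *For each $\kappa_0\in[0,1/8)$ there is a smooth, everywhere positive, even, log-concave density with the following property. For all sufficiently large $\gamma$ and $c=\kappa_0\mu^2/(1+\gamma)$, no symmetric threshold policy is optimal.*

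The proof uses three lemmas and a proposition. The first lemma lets us discard the source beyond $u$.

**Lemma 2.** *For an off-center policy and $0\le\alpha<u$,*

$$D(\alpha,R)-D(\alpha,u)\le D(0,R)-D(0,u)\le D(\mathcal T_+)-D(0,l).$$

*The same inequalities hold for $\Phi$.*

*Proof.* Let $B=(u,R)$, which we may assume nonempty. The first inequality follows from (5), since $(\alpha,u)$ has no more mass than $(0,u)$ and its mean is no farther from $m(B)$.

For $A$ disjoint from $B$ and $b=m(A\cup B)$, we have

$$D(A\cup B)-D(A)=\frac1{n(A)}\Big(\int_B(z-b)\phi\Big)^2+\int_B(z-b)^2\phi .$$

Passing from $A=(0,u)$ to $A=(0,l)$ lowers $n(A)$, and lowers $b$ from $\mu\le m(B)$ to $b_+$. Both terms increase, which proves the second inequality. The three increments of $n$ are equal, so the statement for $\Phi$ follows. □

The constant $1/8$ comes from the next lemma.

**Lemma 3.** *For an interval $(\alpha,\omega)$, and for $z\ge0$ with $m+zy_-<\omega$,*

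$$\frac{\phi(m+zy_-)}{\phi(\alpha)}\le\min\left\{\Big(\frac9{1+8z^2}\Big)^{3/2},\ \frac{5.2}{(z+\frac12)^4}\right\}.$$

*Proof.* Both bounds are trivial for $z\le1$, so let $z>1$. Write the left side as $e^{-k}$, put $\phi(m)/\phi(\alpha)=e^{-j}$, and let $v=k-j$. If $v=0$, log-concavity makes $\phi$ constant on $[\alpha,m+zy_-]$, which is incompatible with $z>1$. Hence $v>0$.

Translate and rescale so that $m=0$, $zy_-=v$ and $\phi(\alpha)=1$. Log-concavity gives $\phi(x)\ge e^{-j-x}$ on $[0,v]$, and $\phi(-x)\le\min\{1,e^{x-j}\}$ on $[0,y_-]$. In particular $y_-\ge j$. Since the mean is zero,

$$e^{-j}\big(1-(1+v)e^{-v}\big)\le\tfrac12y_-^2-\tfrac12j^2+j-1+e^{-j}.$$

Substituting $j=k-v$, this becomes $y_-^2\ge v^2-2Av+B$, where

$$A=k-1+e^{-k},\qquad B=k^2-2k+2-2e^{-k}>0.$$

Therefore $z^{-2}=y_-^2/v^2\ge1-A^2/B$. Since $B-A^2=2e^{-k}(\sinh k-k)$, we obtain

$$z^2\le\frac{(k^2-2k+2)e^k-2}{2(\sinh k-k)}\le\Pi(k):=1+\frac{3k}4+\frac{k^2}4+\frac{11k^3}{240}+\frac{k^4}{240}.$$

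To check the last inequality, compare coefficients of $k^i/i!$. For $i\ge1$ the numerator has coefficient $(i-1)(i-2)$. The series $2\Pi(k)(\sinh k-k)$ has the same coefficients for $i\le7$. Its remaining coefficients are

$$\tfrac32i+\tfrac{11}{120}i(i-1)(i-2)\quad(i\ge8\text{ even}),$$

$$2+\tfrac12i(i-1)+\tfrac1{120}i(i-1)(i-2)(i-3)\quad(i\ge9\text{ odd}).$$

Each is at least $(i-1)(i-2)$.

Coefficientwise, $\Pi(k)\le\frac98e^{2k/3}-\frac18$. This gives the first bound.

For the second, expanding in powers of $k$ gives

$$10^4\big[(1.51e^{k/4}-\tfrac12)^2-\Pi(k)\big]\ge200+125k-122k^2-23k^3+15k^4+5k^5 .$$

The right side is positive. First, $30k+5k^5\ge24k^3$. For $k\le3$, use also $200+15k^4\ge109k^2$ and $95k\ge13k^2$. For $k\ge3$, use $15k^4\ge122k^2$. Thus $z+\frac12\le1.51e^{k/4}$, and $1.51^4<5.2$. □

We now compare an off-center interval with the centered interval that has the same $D_0$.

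**Proposition 1.** *Let $\kappa\ge\mu^2/8$ and $0<l<u\le R$, with $u<\infty$. Define $\beta$ by $2\int_0^\beta z^2\phi=D(l,u)$. Then*

$$2\Phi(\beta,u)<\Phi(0,l)+\Phi(0,u).$$

*Proof.* For $\omega\in[l,u]$, define $\beta=\beta(\omega)<\omega$ by $2\int_0^\beta z^2\phi=D(l,\omega)$, and put

$$\Delta(\omega)=\Phi(0,l)+\Phi(0,\omega)-2\Phi(\beta,\omega).$$

Write $y=y_+(\beta,\omega)$, $x=y_+(l,\omega)$ and $\delta=m(\beta,\omega)-m(0,\omega)$. By (4),

$$\Delta'(\omega)=\phi(\omega)\Big[\big(\kappa+y_-(\beta,\omega)^2\big)\frac{x^2}{\beta^2}-\big(\kappa+y^2-2y\delta-\delta^2\big)\Big].$$

Suppose $\Delta(u)\le0$. Since $\Delta(l)=0$, the minimum of $\Delta$ is attained at some $\omega>l$. At that point $\Delta\le0$. The bracket is also nonpositive there, since otherwise $\Delta$ would be strictly increasing just to the left of $\omega$. Fix this $\omega$.

Choose units of length and mass so that $y_-(\beta,\omega)=1$ and $\phi(\beta)=1$. Put $\mu_1=m(0,\omega)=1+\beta-\delta$. By Lemma 1(1),

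$$y\ge1,\qquad \beta/2\le\delta\le\beta,\qquad 1\le\mu_1\le1+\delta,\qquad\kappa\ge\mu_1^2/8.$$

The definition of $\beta$ and the sign of the bracket give

$$D(l,\omega)\ge\tfrac23\beta^3,\qquad x\le\beta Q(\kappa),\qquad Q(\kappa)^2:=\frac{\kappa+y^2-2y\delta-\delta^2}{\kappa+1}.\tag{8}$$

We first show that $\beta<1$. Lemma 1(4) gives $n(l,\omega)\le2n(0,\beta)$, so the terms of $\Delta$ containing $\kappa$ have a nonnegative sum. Hence $D(0,\omega)<2D_1$, where $D_1=D(\beta,\omega)$. By Lemma 1(2), $D_1\le\min\{n(\beta,\omega),4/3\}$.

If $\beta\ge1$, then $n(0,\beta)\ge1$, $D(0,\beta)\ge1/12$ and $m(\beta,\omega)-m(0,\beta)\ge3/2$. By (5),

$$D(0,\omega)-D_1\ge\frac1{12}+\frac94\,\frac{D_1}{1+D_1}\ge\frac1{12}+\frac{27}{28}D_1>D_1,$$

a contradiction. So $\beta<1$.

Since $Q(\kappa)\le y$, we have $x<y$, and therefore $l>\beta$. Lemma 1(3) now gives $D(l,\omega)\le\frac23x^3$, so $Q(\kappa)\ge1$ by (8). It follows that $Q(\cdot)$ is nonincreasing. Setting $Q=Q(\mu_1^2/8)$ and $\nu=(1+\mu_1^2/8)^{1/2}$, we have

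$$x\le\beta Q,\qquad 1\le Q\le Q(1/8)\le y,\qquad \nu^2Q^2=(y-\delta)^2+\mu_1^2/8-2\delta^2.\tag{9}$$

We derive a contradiction in each of three cases.

*Case 1: $\beta\ge3/4$.* Here $\mu_1\le1+\delta\le4\delta$, so (9) gives $x\le(\beta/\nu)(y-\delta)<y-\delta$.

Move the left endpoint from $\beta$ to $l$, keeping $\omega$ fixed. Then $y_+$ falls from $y$ to $x$. By (4) and Lemma 1(2),

$$\frac{d\log D}{dy_+}=\frac{ny_-}D\ge\max\Big\{1,\frac3{y_+}\Big\}.$$

Use the first bound until $y_+=y-\delta$, and the second afterwards. This gives $D(l,\omega)\le\frac43e^{-\delta}(\beta/\nu)^3$. Hence $e^\delta\nu^3\le2$ by (8).

For fixed $\beta$, the logarithmic derivative of $e^\delta\nu^3$ in $\delta$ is $1-3\mu_1/(8+\mu_1^2)>0$. Its least value therefore occurs at $\delta=\beta/2$ and $\beta=3/4$. That value is $e^{3/8}(633/512)^{3/2}=2.00014\ldots>2$, a contradiction.

For the other two cases, put $\bar y=y+\frac12$. Suppose that $\phi(m(\beta,\omega)+z)\le C(z+\frac12)^{-4}$ for $0\le z<y$. Then (8) and Lemma 1(3) give

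$$\beta^3\le3C\int_{y-x}^y\frac{(z-y+x)^2}{(z+\frac12)^4}\,dz=\frac{Cx^3}{(\bar y-x)\bar y^3}.$$

Since $x\le\beta Q<\bar y$, it follows that

$$(\bar y-\beta Q)\,\bar y^3\le CQ^3.\tag{10}$$

*Case 2: $y\le1.9$.* Put $Q_0^2=(1+8y^2)/9$. The function $(z+\frac12)^4(1+8z^2)^{-3/2}$ increases for $z\ge1$, since its derivative has the sign of $(2z-1)(z-1)$. By the first bound of Lemma 3, and by $\phi\le1$ for $z\le1$, we may take $C=\bar y^4/Q_0^3$.

Let $\varepsilon=8y\beta/(1+8y^2)>0$. By (9) and $2\delta\ge\beta$, we have $Q^2\le(1-\varepsilon)Q_0^2$. Also

$$\frac{\beta Q_0}{\bar y}=\varepsilon\,\frac{(1+8y^2)^{3/2}}{24y(y+\frac12)}\le\frac32\varepsilon,$$

because the fraction increases for $y\ge1$ and equals $1.492\ldots$ at $y=1.9$. Then (10) gives the contradiction

$$1\le\frac{\beta Q}{\bar y}+\frac{Q^3}{Q_0^3}\le(1-\varepsilon)^{1/2}\Big(1+\frac\varepsilon2\Big)<1 .$$

*Case 3: $y>1.9$ and $\beta<3/4$.* By Lemma 3 we may take $C=5.2$. By (9),

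$$\nu Q\le y-\delta+\frac{[(1+\delta)^2/8-2\delta^2]_+}{2(1.9-\delta)}.$$

The fraction is at most $0.037$, and at most $0.023$ when $\delta\ge1/4$. Moreover, $\nu$ is convex in $\mu_1$, so it lies above its tangents at $\mu_1=1$ and $\mu_1=11/8$. Rounding their coefficients down, we get $\bar y\ge\eta+\tilde\nu Q$, with $\eta$ and $\tilde\nu$ as follows. The exponent $\lambda$ is used in the next step.

| Range | $\eta$ | $\tilde\nu$ | $\lambda$ |
|---|---|---|---|
| $\beta\le1/2$ | $0.463+\delta$ | $0.9428+0.1178\mu_1$ | $3/4$ |
| $1/2\le\beta\le3/4$ | $0.477+\delta$ | $0.8993+0.1545\mu_1$ | $4/5$ |

The weighted arithmetic–geometric mean inequality states that $A+B\ge c_\lambda A^{1-\lambda}B^\lambda$, where $c_\lambda=\lambda^{-\lambda}(1-\lambda)^{\lambda-1}$. With $\tau=3-3\lambda$, it gives

$$(\bar y-\beta Q)\bar y^3\ge\big(\eta+(\tilde\nu-\beta)Q\big)(\eta+\tilde\nu Q)^3\ge KQ^3,$$

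where

$$K=c_\tau c_\lambda^3\,\eta\,\tilde\nu^{3\lambda}(\tilde\nu-\beta)^\tau .$$

On each range, $\log K$ is concave in $(\beta,\delta)$. It therefore suffices to evaluate $K$ at the vertices of the polygon $\beta/2\le\delta\le\beta$.

- On the first range, at $(0,0)$, $(\frac12,\frac14)$ and $(\frac12,\frac12)$, $K$ exceeds $5.23$, $5.52$ and $6.75$.
- On the second range, at $(\frac12,\frac14)$, $(\frac12,\frac12)$, $(\frac34,\frac38)$ and $(\frac34,\frac34)$, $K$ exceeds $5.77$, $6.83$, $5.24$ and $5.98$.

Thus $K>5.2$, which contradicts (10). □

The last lemma produces the counterexamples.

**Lemma 4.** *Fix $\kappa\ge0$, and suppose that for some $z\in(0,R)$,*

$$p_X(z)\big(\kappa+(z-\mu)^2\big)^{3/2}>p_X(0)\big(\kappa+\mu^2\big)^{3/2}.\tag{11}$$

*Then, for $c=\kappa\theta$ and all sufficiently small $\theta$, no symmetric threshold policy is optimal.*

*Proof.* By (3) and $G\le\mu$, every threshold satisfies

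$$J(f_0)-J(f_\beta)\le\tfrac43\theta^{3/2}p_X(0)(\kappa+\mu^2)^{3/2}.$$

On the other hand, by (6),

$$J(f_0)-L(z,\mu,-\mu)=\mathbb E\big[\theta\big(\kappa+(|X|-\mu)^2\big)-(X-z)^2\big]_+ .$$

The integrand is supported within $O(\sqrt\theta)$ of $z$. As $\theta\to0$, the expectation is therefore $(\frac43+o(1))\,\theta^{3/2}p_X(z)(\kappa+(z-\mu)^2)^{3/2}$. By (11), this is eventually larger than the gain of any threshold. □

*Proof of Theorem 2.* Part 1. Suppose an off-center policy $f$ is optimal, and take $\beta$ from Proposition 1. By (7), Lemma 2 and that proposition,

$$\begin{aligned}2J(f)-2J(f_\beta)&=\theta\big[\Phi(\mathcal T_+)+\Phi(0,R)-2\Phi(\beta,R)\big]\\&\ge\theta\big[\Phi(0,l)+\Phi(0,u)-2\Phi(\beta,u)\big]>0 .\end{aligned}$$

This is a contradiction. By Theorem 1, the only optimal policy is $f_{\beta^*}$.

Part 2. Let $p_X(x)$ be proportional to $\exp(-\varepsilon(|x|-\frac14)_+)$ on $[-1,1]$. Then

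$$\mu=\frac12-\frac9{128}\varepsilon+O(\varepsilon^2),\qquad \frac{1-\mu}\mu=1+\frac9{32}\varepsilon+O(\varepsilon^2).$$

Take $\kappa=\kappa_0\mu^2$. As $z\uparrow1$, the logarithm of the ratio of the two sides of (11) tends to

$$\frac{3\varepsilon}4\Big(\frac9{8(1+\kappa_0)}-1\Big)+O(\varepsilon^2).$$

Since $\kappa_0<1/8$, this is positive for small $\varepsilon>0$. Fix such an $\varepsilon$, and a point $z<1$ satisfying (11).

Now convolve $p_X$ with a centered Gaussian of small variance. The result is smooth, positive, even and log-concave. The values $p_X(0)$, $p_X(z)$ and $\mu$ change arbitrarily little, so (11) persists. Lemma 4 completes the proof. □

**Remark 1.** The densities in part 2 satisfy every hypothesis placed on the source in [1]. Thus Theorem 2 of [1] becomes false if (1) is deleted.

For many sources, no lower bound on $c$ is needed.

**Theorem 3.** *Suppose that*

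$$\phi(\omega)\,y_+(\alpha,\omega)^3\le\phi(\alpha)\,y_-(\alpha,\omega)^3\qquad\text{for all }0\le\alpha<\omega<R.\tag{12}$$

*Then $f_{\beta^*}$ is the unique optimal policy for every $c\ge0$ and $\gamma>0$. Condition (12) holds whenever $p_X^{-1/3}$ has a continuous nondecreasing second derivative on $(0,R)$.*

**Remark 2.** The last hypothesis holds for the Gaussian, Laplace, logistic and uniform densities, for densities proportional to $e^{-|x|^r}$ with $r\ge2$, and for their symmetric truncations. For the logistic density, $q=\cosh^{2/3}(z/2)$ satisfies $q'''=q\tanh^3(z/2)/27\ge0$. The other cases are immediate.

The key step is that, under (12), it pays to put the smaller of two adjacent cells on the left.

**Proposition 2.** *Assume (12). If $0\le\alpha<s<l<\omega<R$ and $D(\alpha,s)=D(l,\omega)$, then $D(s,\omega)\le D(\alpha,l)$.*

*Proof.* For an interval $(\alpha,\omega)$, put $W=ny_-y_+$. Then $W-D=\int_\alpha^\omega(z-\alpha)(\omega-z)\phi\ge0$. Hence $\partial_\omega(W-D)=ny_-$ and $\partial_\alpha(W-D)=-ny_+$. When the interval moves to the right at constant $D$, (4) and (12) give

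$$\frac{dW}{d\alpha}=\frac{n\big(\phi(\alpha)y_-^3-\phi(\omega)y_+^3\big)}{\phi(\omega)y_+^2}\ge0.\tag{13}$$

By (4) again, $d\log y_-=dD/W$ when the left endpoint is fixed, and $d\log y_+=dD/W$ when the right endpoint is fixed.

Now fix $s$ and $l$. Define $\alpha(v)$ and $\omega(v)$ by $D(\alpha,s)=D(l,\omega)=v$. Put $A(v)=D(\alpha,l)$ and $B(v)=D(s,\omega)$, so that $A(0)=B(0)=d_0:=D(s,l)>0$.

Let $W_L(\xi)$ be the value of $W$ on the interval that starts at $\alpha(v)$ and has $D=\xi$. Let $W_R(\xi)$ be its value on the interval that ends at $\omega(v)$ and has $D=\xi$. For $v>0$,

$$\log A'=2\log\frac{y_-(\alpha,l)}{y_-(\alpha,s)}=2\int_v^A\frac{d\xi}{W_L},\qquad \log B'=2\log\frac{y_+(s,\omega)}{y_+(l,\omega)}=2\int_v^B\frac{d\xi}{W_R}.$$

Suppose $B>A$ at some $v$. By (13), $W_R\ge W_L$ on $[v,A]$. On $[A,B]$ we have $W_R(\xi)\ge\xi\ge d_0$. Therefore

$$B'-A'\le B'\log\frac{B'}{A'}\le\frac{2B'}{d_0}(B-A).$$

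So $(B-A)e^{-2B/d_0}$ is nonincreasing wherever it is positive. It starts at zero, so it is never positive. □

*Proof of Theorem 3.* Suppose an off-center policy $f$ is optimal. We claim that some $s\in(0,u)$ satisfies

$$n(0,s)\ge n(l,u),\qquad D(0,s)\le D(l,u),\qquad D(0,s)+D(s,u)\le D(0,l)+D(l,u).\tag{14}$$

There are three cases.

- If $n(l,u)\ge n(0,l)$, choose $s\ge l$ with $n(0,s)=n(l,u)$. The second inequality is Lemma 1(4). The third follows from (5), since $m(s,u)-m(0,s)$ is nondecreasing in $s$.
- If $n(l,u)<n(0,l)$ and $D(l,u)\ge D(0,l)$, choose $s=l$.
- Otherwise, choose $s<l$ with $D(0,s)=D(l,u)$. The first inequality follows from Lemma 1(4). The third is Proposition 2, with a passage to the limit if $u=R$.

By (2), (14) and Lemma 2, the policy that is silent on $(0,s)$ costs no more than $f$. It is therefore optimal, but it has neither form allowed by Theorem 1. This contradiction proves the first assertion.

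For the second, put $q=\phi^{-1/3}$. This function is nondecreasing and convex. Fix $0<\alpha<\omega<R$, and let $\ell$ be the affine function agreeing with $q$ at $\alpha$ and $\omega$. Choose $m_0$ so that

$$\frac{m_0-\alpha}{q(\alpha)}=\frac{\omega-m_0}{q(\omega)}=:\zeta_0 .$$

The increasing substitution $\zeta=(z-m_0)/\ell(z)$ maps $[\alpha,\omega]$ onto $[-\zeta_0,\zeta_0]$. Put $\hat q(\zeta)=q(z)/\ell(z)$. Then $\hat q(\pm\zeta_0)=1$, and $\hat q''(\zeta)=\ell(z)^3q''(z)/\ell(m_0)^2$ is nondecreasing.

Hence $\hat q(\zeta)-\hat q(-\zeta)$ is convex on $[0,\zeta_0]$. It vanishes at both ends, so it is nonpositive. Consequently

$$\int_\alpha^\omega(z-m_0)\phi(z)\,dz=\frac1{\ell(m_0)}\int_{-\zeta_0}^{\zeta_0}\zeta\,\hat q(\zeta)^{-3}d\zeta\ge0 .$$

Thus $m\ge m_0$, and so $y_+/q(\omega)\le\zeta_0\le y_-/q(\alpha)$. This is (12). The case $\alpha=0$ follows by continuity. □

**Remark 3.** Condition (12) is exact in the following sense. For $0\le\alpha<\omega<R$, consider the source with density proportional to $p_X(\alpha+|x|)$ on $|x|<\omega-\alpha$. If (12) holds, every such source inherits it, and thresholds are always optimal for it. If (12) fails at $(\alpha,\omega)$, Lemma 4 with $\kappa=0$ shows that thresholds are suboptimal for that source at high signal-to-noise ratio.

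## 4 Optimization Problem with Hard Constraint

The moments in Assumption 3 are now also conditioned on $E_t$. Let $J^*(t,E)$ be the optimal cost-to-go, with $J^*(T+1,\cdot)=0$. By the dynamic program of [1, Theorem 3 and eq. (15)], the optimal rule at a state $(t,E)$ with $E>0$ solves the one-stage problem with cost

$$c(t,E)=J^*(t+1,E-1)-J^*(t+1,E)\ge0 .$$

Theorem 4 of [1] imposes (1) at every state. Without that restriction, we have the following.

**Theorem 4.** *Consider states with $E>0$.*

1. *At each state, an optimal rule is either off-center or the threshold rule for the cost $c(t,E)$.*
2. *It is the threshold rule at every state if (12) holds. For any source, it is the threshold rule at every state with $c(t,E)(1+\gamma)\ge\mu^2/8$.*
3. *There are a smooth, positive, even, log-concave density and a value of $\gamma$ for which no symmetric threshold strategy is optimal, whatever $T$ and $N$ are.*

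*Proof.* Parts 1 and 2 follow by applying Theorems 1–3 at each state. For part 3, take the source of Theorem 2(2) with $\kappa_0=0$, and $\gamma$ large. An optimal rule is silent with positive probability at every state it reaches. So an optimal strategy reaches $(T,N)$ with positive probability. There $c(T,N)=0$, and no symmetric threshold is optimal. □

## 5 Numerical Results

The following example illustrates the failure at a finite signal-to-noise ratio. It is not used in the proofs.

Let $p_X(x)$ be proportional to $\min\{1,e^{(1-|x|)/4}\}$ on $[-5,5]$, so that $\mu\approx2.0565$. Take $\gamma=399$, about $26$ dB, and $c=2\times10^{-4}$. This cost is below the bound $\mu^2/(8(1+\gamma))\approx1.32\times10^{-3}$ of Theorem 2. Evaluating the elementary integrals in (2) gives:

| Silent region | $\mathbb P(U=0)$ | $10^3J$ |
|---|---|---|
| empty | $0$ | $4.928$ |
| $(-\beta^*,\beta^*)$, $\beta^*\approx0.1017$ | $0.0288$ | $4.723$ |
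| $(4.72,\,5)$ | $0.0151$ | $4.718$ |

The off-center policy transmits more often than the threshold policy and still costs less. It has $a\approx4.86$ and $b_+\approx1.97$, in violation of (1). Values near $5$ are far from the center of the affine code, so signaling them by silence frees power for the remaining values.

## 6 Conclusions

The ordering assumption of [1] cannot be removed for all even log-concave sources and all costs. It can be removed when $c(1+\gamma)\ge(\mathbb E|X|)^2/8$, and this constant is optimal. For the Gaussian, Laplace, logistic and uniform sources it can be removed altogether, under both the soft and the hard constraint.

Two questions are not settled here. (1) The sharpness of $1/8$ is established as $\gamma\to\infty$, and we have not determined the best constant for each fixed $\gamma$. (2) Our proofs rely on the cost formula (2) for piecewise affine codes. They do not determine the optimal scheduler when nonlinear codes are allowed.
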